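\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\kin}{{\bf k}_{\rm in}}
\newcommand{\kout}{{\bf k}_{\rm out}}
\newcommand{\hz}{\hat{\bf z}}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\vskip 0.5in
\centerline{\Large Resonant Light Scattering and the Exact}
\vskip 0.08in
\centerline{\Large Pair Amplitude of a Bose Superfluid}
\vskip 0.5in

\centerline{ABSTRACT}
\vskip 0.20in

We derive the single-scattering cross-section for resonant light incident on a uniform Bose superfluid in the limit of large photon recoil. Neither the interactions nor the condensate depletion need be small, the temperature is arbitrary below the transition, and the excited atom may interact with the gas. Assuming the cluster property expected of a superfluid, we prove that the cross-section is a quadratic form in exact spectral functions, with an essentially optimal error bound. Four spectra then determine the anomalous spectral function and the pairing density $\langle\psi\psi\rangle$, whatever the interaction of the excited atom. If that interaction is ignored, the pairing density inferred from the line shape can have the wrong sign, even in a dilute gas.

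\newpage

Atomic Bose-Einstein condensates can now be made to interact so strongly that Bogoliubov's theory fails \cite{Bureik}. Their pairing density $\langle\psi\psi\rangle$ is then no longer fixed by the dynamical structure factor, which is all that off-resonant light measures \cite{VH,Jav}. Timmermans and Tommasini \cite{TT} proposed to obtain it from the detuning dependence of resonant scattering. Their analysis of the condensate uses the Bogoliubov approximation and lets the excited atom move in a fixed potential. In this paper we remove both restrictions, and show that resonant light measures the exact pair amplitude, resolved in momentum and frequency.

Other probes give part of this information. Bragg pulses have revealed the Bogoliubov amplitudes of a weakly interacting gas \cite{Vogels}. Atom counting detects pairs at opposite momenta \cite{Tenart}, but yields only the modulus of the pair amplitude, and only if the state is Gaussian. Output coupling gives the normal spectral function \cite{Luxat}. Matter-wave microscopes could measure equal-time pair correlations after the interactions are switched off \cite{Weit,Yang}. In resonant x-ray scattering, four-point correlations have been extracted by expanding in the mobility of the intermediate state \cite{Liu}. We work in the opposite limit, that of a fast intermediate state, in the spirit of the impulse approximation for liquid helium \cite{HP}.

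We begin with the result of Ref.~\cite{TT}. A photon with detuning $\Delta$ from an atomic line of width $\gamma$ transfers momentum $\bq=\kin-\kout$ and energy $\omega$ to the gas ($\hbar=k_B=1$). We write the cross-section as $d^2\sigma/d\Omega\,d\omega=\sigma_0 I(\bq,\omega)$, where the single-atom constant $\sigma_0$ contains the dipole and polarization factors. Far from resonance $I=S(\bq,\omega)/\Delta^2$, with $S$ the structure factor. Near resonance, the Bogoliubov approximation at zero temperature gives
\begin{equation}
I=N_0\left|\frac{u_\bq}{D_1}-\frac{v_\bq}{D_2}\right|^2\delta(\omega-\omega_\bq)\;.
\label{e:tt}
\end{equation}
Here $N_0$ is the condensate number, and $u_\bq$, $v_\bq$ and $\omega_\bq$ are the Bogoliubov amplitudes and frequency. The resonance denominators $D_1$ and $D_2$, defined below, belong to absorption from the condensate and emission into it. The cross term is proportional to the pair amplitude $-u_\bq v_\bq$.

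To go beyond (\ref{e:tt}), consider a gas of mean density $n$ in a periodic cube of volume $V=L^3$, and let $N=nV$. Its Hamiltonian $H$ conserves the atom number $\hat N$ and the momentum. Its density matrix commutes with all three operators, and has eigenstates $|i\rangle$ with probabilities $p_i$. We use the fields $\psi(\bx)=V^{-1/2}\sum_\bp a_\bp e^{i\bp\cdot\bx}$ and $\rho(\bx)=\psi^\dagger\psi=V^{-1}\sum_{\bka}\rho_{\bka}e^{i\bka\cdot\bx}$. Heisenberg operators evolve with $H'=H-\mu\hat N$, where $\mu$ is the chemical potential.

The excited atom has the Hamiltonian $H_e$, the sum of the kinetic energy $\varepsilon(\bk)=k^2/2m$ and the interaction $U(\bx)=\int d^3y\,w(\bx-\by)\rho(\by)$. The potential $w$ is real and even and may have any strength. We require that its Fourier transform $\tilde w$ be smooth and rapidly decreasing. Absorption of a photon is described by $J_\bk=\sum_\bp e^\dagger_{\bp+\bk}a_\bp$, where $e^\dagger$ creates the excited atom, whose boundary conditions allow the momenta $\kin+\bp$. The single-scattering (Kramers-Heisenberg) cross-section is
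\begin{align}
I(\bq,\omega)&=\sum_{i,f}p_i\,|\langle f|M|i\rangle|^2\,\delta(\omega-E_f+E_i)\;,\nonumber\\
M&=-i\int_0^\infty dt\;e^{i(\Delta+\mu+i\gamma/2)t}\;J^\dagger_{\kout}\,e^{-i(H'+H_e)t}\,J_{\kin}\,e^{iH't}\;.
\label{e:kh}
\end{align}

We let the recoil velocity $v_R$ grow while $\bq$ and $\gamma$ stay fixed. Thus $\bq$ lies in the $xy$-plane and
\begin{equation}
\kin=mv_R\,\hz+{\bf b}(\bq)\;,
\label{e:geo}
\end{equation}
where ${\bf b}$ and its derivatives remain bounded. The detunings of the incoming and outgoing photons from the recoil-shifted condensate line are
\begin{align}
\Delta_1&=\Delta+\mu-n\tilde w(0)-\varepsilon(\kin)\;,\nonumber\\
\Delta_2&=\Delta_1+\nu-\omega\;,\qquad \nu=\varepsilon(\kin)-\varepsilon(\kout)\;,
\label{e:det}
\end{align}
and $D_j=\Delta_j+i\gamma/2$. We also keep $\Delta_1$ and its $\bq$-derivatives bounded. For a plain two-level atom $|\kin|=|\kout|$, so that $\nu=0$. Alternatively, the excited state can be a long-lived level that a far-detuned control beam, of wave vector $\bk_c$, couples to a radiating level. This makes an effective two-level atom of adjustable width \cite{Marzoli}, for which both photon momenta are shifted by $-\bk_c$. Then $\nu=-\bq\cdot\bk_c/m$ is tuned by tilting the control beam.

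About the gas we assume only that it is a condensed fluid, in the following sense. Let $\chi(\bp)$ be a smooth, real, even function, equal to one for $p\le1$ and to zero for $p\ge2$. Let $\psi_\Lambda$ and $\rho_\Lambda$ be the fields with their Fourier components multiplied by $\chi(\bp/\Lambda)$. Lengths and times are measured in fixed microscopic units, and all constants are independent of $L$.

\medskip\noindent
(i) {\it Cluster property.} Take any product of the fields $\psi_\Lambda$, $\psi^\dagger_\Lambda$ and $\rho_\Lambda$ with equally many $\psi$ and $\psi^\dagger$. Its expectation value is a sum over all partitions of the factors into groups, with one translation invariant truncated function $T$ for each group. For a single $\psi$ or $\psi^\dagger$, $T=\sqrt{n_0}$, where $n_0=N_0/V$. For a single $\rho$, $T=n$. For a group of $\ell\ge2$ fields at positions $\bx_j$ and times $|t_j|\le\tau$, with $\Lambda,\tau\ge1$,
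\begin{equation}
|T|\le C_\ell\,(\Lambda\tau)^{c_\ell}\sum_{\rm trees}\ \prod_{{\rm edges}\ (jk)}\frac{1}{1+|\bx_j-\bx_k|}\;.
\label{e:tree}
\end{equation}
The sum runs over the trees connecting the $\ell$ points, and distances are measured on the torus.

\medskip\noindent
(ii) {\it Decay of the momentum distribution.} For every $j$, the occupation numbers obey $\sum_{p>\Lambda}n_\bp\le C_jN\Lambda^{-j}$.

\medskip\noindent
Property (i) expresses off-diagonal long-range order through a tree bound of the kind used in statistical mechanics \cite{DIS}. It constrains only number-conserving averages, so it makes sense at fixed atom number. The slow $1/r$ decay allows for the thermal phase fluctuations of a superfluid \cite{HM}. Property (ii) is the behavior expected for a smooth interatomic potential. Both are hypotheses: we do not derive them from $H$. Neither requires any correlation function to be small or to factorize.

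The result involves three number-conserving operators and their exact spectral functions,
\begin{gather}
B_1=a^\dagger_\bq a_0\;,\qquad B_2=a^\dagger_0a_{-\bq}\;,\qquad B_3=\rho_{-\bq}\;,\nonumber\\
A_{jk}(\bq,\omega)=\sum_{i,f}p_i\,\langle f|B_j|i\rangle^*\langle f|B_k|i\rangle\,\delta(\omega-E_f+E_i)\;.
\label{e:A}
\end{gather}
Here $A_{33}=S$. Up to the factor $N_0$, $A_{11}$ and $A_{22}$ are the normal single-particle spectral functions, and $A_{12}$ is the anomalous one of Beliaev \cite{Bel}. Its integral is the pair amplitude $\Phi_\bq$, the Fourier transform of the non-condensate part of $\langle\psi\psi\rangle$:
\begin{equation}
\int d\omega\,A_{12}=\langle a_0^\dagger a_0^\dagger a_\bq a_{-\bq}\rangle\equiv N_0\Phi_\bq\;.
\label{e:phi}
\end{equation}
With $\lambda=n_0\tilde w(\bq)$, the limiting cross-section is
\begin{equation}
I_\infty=\sum_{j,k=1}^3 z_j^*z_k\,A_{jk}\;,\qquad
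z_1=\frac1{D_1}\;,\quad z_2=\frac1{D_2}\;,\quad z_3=\frac{\lambda}{D_1D_2}\;.
\label{e:main}
\end{equation}

To state the error, we describe the detector by a smooth function $F(\bq,\omega)$. It vanishes unless $\bq$ lies in a bounded region of the plane away from $\bq=0$. It is either confined to a bounded interval of $\omega$ or independent of $\omega$. {\it Assume (i) and (ii), and fix any $\alpha>0$ and $\epsilon>0$. Then there is a constant $C$ such that, for all large $L$ and all $v_R\ge N^\alpha$,}
\begin{equation}
\left|\frac1{L^2}\sum_\bq\int d\omega\;F\,(I-I_\infty)\right|\le C\,N^{1+\epsilon}\,\eta\;,\qquad \eta=\frac1{v_R}+\frac1L\;.
\label{e:bound}
\end{equation}
The signal is of order $N$, so the relative error vanishes almost as fast as $\eta$. The distance $v_R/\gamma$ flown by the excited atom may be much shorter than the sample. The condition on $v_R$ is mild. A gas of two-level atoms is optically thin on resonance only if $k^2\gtrsim nL$, which already means $v_R\gtrsim N^{1/6}$.

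The mechanism is simple. An atom of momentum $\bp$ sees a Doppler shift $v_Rp_z$, so only a thin slab of momenta is resonant. Within this slab, three processes are enhanced by the condensate. An atom can leave the condensate and end with momentum $\bq$. An atom of momentum $-\bq$ can end in the condensate. Finally, an atom can leave the condensate, give momentum $\bq$ to the gas while excited, and return to the condensate. Emission of phonons by an optically transferred atom is known from Raman spectroscopy \cite{Mazets}. It is absent from (\ref{e:tt}), although it is of the same order as the terms kept there.

We now prove (\ref{e:bound}), starting by removing long times and high momenta. Set $\tau=\Lambda=N^\epsilon$. We write $X\prec Y$ if $|X|\le CN^{c\epsilon}Y$, where $c$ does not depend on $\epsilon$ and neither constant depends on $L$ or $v_R$. Since $\epsilon$ is arbitrary, it suffices to show that the left side of (\ref{e:bound}) is $\prec N\eta$. A quantity is called negligible if it vanishes faster than every power of $1/N$. Writing $F=\int ds\,f(\bq,s)e^{-i\omega s}$, we have
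\begin{equation}
\int d\omega\,F\,I=\int ds\,f(\bq,s)\,\langle M^\dagger(s)M\rangle\;,
\label{e:s}
\end{equation}
where $f$ decreases rapidly in $s$ or is proportional to $\delta(s)$. By stationarity, $|\langle X^\dagger(s)Y\rangle|\le\|X\|\,\|Y\|$, with $\|X\|^2=\langle X^\dagger X\rangle$.

Property (i), applied to $\hat N=\int d^3x\,\rho_\Lambda$, gives $\langle\hat N^j\rangle\le C_jV^j$. The sectors with $\hat N>V^2$ therefore have negligible weight. In crude estimates we may thus bound $J$ and $J^\dagger$ by $V$, and $U$ by a constant times $V^2$. It follows that three changes have a negligible effect on (\ref{e:s}). We restrict $t$ and $|s|$ to values below $\tau$, using the decay of $e^{-\gamma t/2}$ and $f$. We multiply $a_\bp$ in $J_{\kin}$ by $\chi(\bp/\Lambda)$, using (ii). We multiply $\tilde w(\bka)$ by $\chi(\bka/\Lambda)$, using the decay of $\tilde w$.

Next we expand the propagator in (\ref{e:kh}) in $\delta U=U-n\tilde w(0)$. The series will be stopped at a finite order $R$ and the rest bounded by unitarity, as in derivations of the quantum Boltzmann equation \cite{EY}. Its convergence is never needed. With $\delta\rho=\rho-n$, and with the cutoff factors understood, the term of order $r$ is
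\begin{align}
M_r={}&(-i)^{r+1}\int_{0<t_1<\dots<t_r<t}dt_1\cdots dt_r\,dt\;\frac{e^{iD_1t}}{V^r}\sum_{\bp,\bka_1,\dots,\bka_r}e^{-i\Theta}\prod_{j=1}^r\tilde w(\bka_j)\nonumber\\
&\times a^\dagger_{\bq+\bp+\bka_1+\dots+\bka_r}\,\delta\rho_{\bka_1}(-t_1)\cdots\delta\rho_{\bka_r}(-t_r)\,a_\bp(-t)\;.
\label{e:Mr}
\end{align}
The kinetic phase of the excited atom is, with $t_0=0$ and $t_{r+1}=t$,
\begin{align}
\Theta&=\sum_{j=0}^r(t_{j+1}-t_j)\left[\varepsilon(\kin+\bp+\bka_{j+1}+\dots+\bka_r)-\varepsilon(\kin)\right]\nonumber\\
&=v_R\Big(p_zt+\sum_{j=1}^r\kappa_{jz}t_j\Big)+\Theta'\;.
\label{e:theta}
\end{align}
By (\ref{e:geo}), $\Theta'$ is a polynomial in the momenta and times whose coefficients stay bounded as $v_R$ grows.

All momenta in (\ref{e:Mr}) are below a fixed multiple of $\Lambda$. We may therefore use the fields of property (i) with one common, larger cutoff, whose subscript we drop. The term of (\ref{e:theta}) proportional to $v_R$ translates these fields along $z$. The remaining numerical factors form a smooth function of $\bp$ and the $\bka_j$, supported at momenta below $2\Lambda$, each derivative of which is $\prec1$. Let $G$ be its Fourier transform. In coordinate space the integrand of $M_r$ becomes
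\begin{multline}
\int d^3y\prod_jd^3y_j\;G\int d^3x\;e^{i\bq\cdot\bx}\;\psi^\dagger(\bx,0)\\
\times\prod_{j=1}^r\delta\rho(\bx-v_Rt_j\hz-\by_j,-t_j)\;\psi(\bx-v_Rt\,\hz-\by,-t)\;.
\label{e:chain}
\end{multline}
We call this a chain: it is a product of fields strung along the path of the excited atom. Integration by parts shows that $|G|$ is bounded, for all times below $\tau$, by a single function of the $\by$'s whose integral is $\prec1$. Any estimate that is uniform in the displacements $\by$ thus survives their integration.

Averages of chains are evaluated with (i). We call a field fluctuating if it belongs to a group of two or more. A $\psi$ or $\psi^\dagger$ that is not fluctuating is replaced by $\sqrt{n_0}$, and every $\delta\rho$ must be fluctuating. A partition with $\ell$ fluctuating fields has at most $\ell/2$ non-trivial groups, so its trees have at least $\ell/2$ edges in total. In each edge factor of (\ref{e:tree}) we keep only the distance along $z$, measured on a circle of length $L$. For any offset $d$,
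\begin{align}
\int_0^L\frac{dX}{1+|X+d|}&\le2\ln(1+L)\prec1\;,\nonumber\\
\int_0^\tau\frac{dt}{1+|v_Rt+d|}&\le2\ln(1+L)\left(\frac1{v_R}+\frac\tau L\right)\prec\eta\;.
\label{e:edge}
\end{align}
The second bound holds because the path winds around the circle at most $1+v_R\tau/L$ times. In upper bounds we extend every time integral to $[0,\tau]$.

Consider first the remainder $M-\sum_{r<R}M_r$. By Duhamel's formula it is a double time integral of $J^\dagger_{\kout}$, times a unitary propagator, times an operator $Y$. Here $Y$ consists of $J_{\kin}$, followed by the term of order $R-1$ in the propagator, followed by one more $\delta U$. Resolving the position of the excited atom gives $\|Y\|^2=\int d^3x\,\langle Y^\dagger(\bx)Y(\bx)\rangle$, where $Y(\bx)$ is a product as in (\ref{e:chain}) with $R$ density fields and no $\psi^\dagger$. The average contains $2R$ density fields, so each of its terms has at least $R$ edges.

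Only four fields in this average sit at fixed times, namely the two ends of $Y$ and of $Y^\dagger$. Every other field has its own time integral. We discard at most three edge factors, bounding them by one, so that no two of the four fields remain connected. We root each tree at its fixed field, if it has one, and integrate over times from the leaves inward. By (\ref{e:edge}) each edge gives a factor $\eta$, so that $\|Y\|^2\prec V\eta^{R-3}$. Bounding $J^\dagger_{\kout}$ by $V$,
\begin{equation}
\Big\|M-\sum_{r<R}M_r\Big\|^2\prec V^3\eta^{R-3}\;.
\label{e:rem}
\end{equation}
Now $\eta$ is bounded by a negative power of $N$, because $v_R\ge N^\alpha$. We can thus fix $R$, depending only on $\alpha$, so that the right side is below $N^{-2}$. Since $\|M\|\le CN$, the remainder contributes $\prec1$ to (\ref{e:s}), which is less than $N\eta$.

It remains to compare the finitely many $M_r$ with
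\begin{align}
M_\infty={}&-i\int_0^\infty dt\,\left[e^{iD_1t}B_1+e^{i(D_1+\nu)t}B_2(-t)\right]\nonumber\\
&-\lambda\int_{0<t_1<t}dt_1\,dt\;e^{iD_1t+i\nu t_1}B_3(-t_1)\;.
\label{e:Minf}
\end{align}
Its matrix elements are $\sum_jz_j\langle f|B_j|i\rangle$, so it produces $I_\infty$. Its times can be cut off at $\tau$ as before. Its terms are also chains. For example, $B_1=V^{-1}\int d^3x\,d^3y\,e^{i\bq\cdot\bx}\psi^\dagger(\bx)\psi(\by)$, and $B_2$ has the two arguments interchanged. The only difference is that the field at $\by$ is averaged over the box, and not over the path. By the first line of (\ref{e:edge}), this average turns an edge factor into $\prec1/L\le\eta$, just as a time integral does.

We expand $\langle M^\dagger(s)M\rangle$ and $\langle M_\infty^\dagger(s)M_\infty\rangle$ in partitions. If no group contains fields from both chains, translation invariance leaves the factor $\int d^3x\,e^{i\bq\cdot\bx}=0$. Each chain must therefore contain a fluctuating field.

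In (\ref{e:Mr}) there are just three ways for a chain to contain exactly one. For $r=0$ we can replace $a_\bp$ by $\sqrt{N_0}\,\delta_{\bp,0}$. This gives $\Theta=0$ and the operator $\sqrt{N_0}\,a^\dagger_\bq$. For $r=0$ we can instead replace the creation operator, which forces $\bp=-\bq$. This gives $\Theta=-\nu t$ and the operator $\sqrt{N_0}\,a_{-\bq}(-t)$. For $r=1$ we can replace both, which forces $\bp=0$ and $\bka_1=-\bq$. This gives $\Theta=-\nu t_1$ and the operator $\lambda\rho_{-\bq}(-t_1)$. These are precisely the terms of (\ref{e:Minf}) with one fluctuating field. All partitions with two fluctuating fields thus cancel in $I-I_\infty$. Every surviving term has at least three, and so has at least two edges, one of which joins the two chains.

To bound such a term we perform the sum over $\bq$. The function $f$ times the numerical factors of the two chains is smooth and compactly supported in $\bq$, with derivatives $\prec1$. We include $\bq$ in the Fourier transform that defines $G$, with conjugate variable $\by_0$. If the chains are based at $\bx$ and $\bx'$, then $L^{-2}\sum_\bq e^{i\bq\cdot(\bx-\bx'-\by_0)}$ is a two-dimensional delta function that fixes their transverse separation. The integrals over $\bx$ and $\bx'$ reduce to $V\int_0^LdX$, where $X$ is their separation along $z$.

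We keep one edge that joins the chains and one other edge, and bound the rest by one. A shift of $X$ makes it the signed length of the first edge. If the second edge lies within a chain, its signed length is the separation of two distinct fields of that chain. If it joins the chains, its signed length is $X$ plus one separation within each chain, and at least one of these is between distinct fields. In both cases it contains, with coefficient $\pm1$, a variable $v_Rt_j$ or a box-averaged coordinate. Integrating over that variable gives $\prec\eta$. The $X$-integral, the $s$-integral and the other time integrals then give $\prec1$. Each of the finitely many terms is $\prec V\eta$, which proves (\ref{e:bound}).

The bound cannot be improved, apart from the factor $N^\epsilon$. Take $w=0$ and an ideal gas at non-zero temperature, with a condensate in a phase-averaged coherent state. Properties (i) and (ii) follow from Wick's theorem and the Bose distribution. In this case $M=\sum_\bp a^\dagger_{\bp+\bq}a_\bp/(D_1-\kin\cdot\bp/m)$, and $M_\infty$ consists of the terms $\bp=0$ and $\bp=-\bq$. Different $\bp$ lead to orthogonal final states, so
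\begin{equation}
\int d\omega\,(I-I_\infty)=\sum_{\bp\ne0,-\bq}\frac{n_\bp(1+n_{\bp+\bq})}{|D_1-\kin\cdot\bp/m|^2}\;.
\label{e:ideal}
\end{equation}
The modes with $p\le1$ and $|p_z|\le1/v_R$ already contribute an amount of order $L^2(1+L/v_R)=V\eta$.

We turn to the measurement of the pairing. We take the gas to be in equilibrium and invariant under time reversal and inversion. The product of these symmetries is antiunitary and leaves each $a_\bp$ unchanged, so the $A_{jk}$ are real. Multiplying (\ref{e:main}) by its two Lorentzian denominators, we obtain a quadratic polynomial in the detunings:
\begin{align}
P\equiv|D_1D_2|^2I_\infty={}&|D_2|^2A_{11}+|D_1|^2A_{22}+2\left(\Delta_1\Delta_2+\gamma^2/4\right)A_{12}\nonumber\\
&+2\lambda\left(\Delta_2A_{13}+\Delta_1A_{23}\right)+\lambda^2S\;.
\label{e:P}
\end{align}
The interaction of the excited atom does not enter the terms of second degree, and the product $\Delta_1\Delta_2$ multiplies only $A_{12}$. With a control beam, $\Delta_1$ and $\Delta'=\Delta_1+\nu$ can be set independently. Choose any $h>0$, and let $P_{\pm\pm}$ be the values of $P$ at $\Delta_1=\pm h$ and $\Delta'=\pm h$. Then, at every frequency,
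\begin{equation}
A_{12}(\bq,\omega)=\frac{P_{++}-P_{+-}-P_{-+}+P_{--}}{8h^2}\;.
\label{e:four}
\end{equation}
The weights $|D_1D_2|^2$ can be absorbed in $F$, so (\ref{e:four}) holds for the actual spectra with the error (\ref{e:bound}). It requires the position and width of the line, but no fit and no knowledge of $H$ or $\lambda$. Second differences in $\Delta'$ and in $\Delta_1$ give $A_{11}$ and $A_{22}$ in the same way.

The pair amplitude itself can be obtained without resolving the frequency of the scattered light. Let $K(\Delta_1,\Delta')=\int d\omega\,I_\infty$. The part of (\ref{e:P}) that is odd in $\Delta_1$ gives
\begin{equation}
K(\gamma/2,\Delta')-K(-\gamma/2,\Delta')=\frac4\gamma\int d\omega\;\frac{(\Delta'-\omega)A_{12}+\lambda A_{23}}{(\Delta'-\omega)^2+\gamma^2/4}\;.
\label{e:odd}
\end{equation}
After multiplication by $\Delta'$, the coefficients of $A_{12}$ and $A_{23}$ are bounded by a constant times $1+|\omega|$. If the spectra have finite first absolute moments, dominated convergence gives
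\begin{equation}
N_0\Phi_\bq=\lim_{\Delta'\to\infty}\frac{\gamma\Delta'}4\left[K(\gamma/2,\Delta')-K(-\gamma/2,\Delta')\right]\;.
\label{e:count}
\end{equation}
This limit is taken after the large-recoil limit. The pairing, including its sign, thus appears as a red-blue asymmetry of the number of photons scattered in a given direction.

For a plain two-level atom, $\nu=0$, and (\ref{e:P}) reduces to
\begin{align}
P={}&|D_1|^2A_\parallel+2\Delta_1\left[\lambda(A_{13}+A_{23})-\omega(A_{11}+A_{12})\right]\nonumber\\
&+\omega^2A_{11}-2\lambda\omega A_{13}+\lambda^2S\;,
\label{e:two}
\end{align}
where $A_\parallel=A_{11}+A_{22}+2A_{12}$. If $\lambda=0$, as in the model of Ref.~\cite{TT}, three detunings determine $A_{11}$, $A_{22}$ and $A_{12}$ at every $\omega\ne0$. That proposal then extends to any coupling and temperature. For general $\lambda$, three detunings still determine $A_\parallel$. In a large system its frequency integral is $N_0(1+2n_\bq+2\Phi_\bq)$, which gives $\Phi_\bq$ when combined with the measurable momentum distribution \cite{Lopes}.

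The function $A_\parallel$ is of interest in itself. It is the spectrum of $\psi+\psi^\dagger$, the fluctuation parallel to the order parameter, to which an external potential does not couple directly. At temperature $T_0>0$ and superfluid density $n_s$, hydrodynamics predicts $1+2n_\bq+2\Phi_\bq\simeq n_0(mT_0/n_s)^2/4q$ at small $q$ \cite{PP,Zwerger}, whereas the static structure factor stays finite. Equation (\ref{e:two}) shows how to observe this divergence with light.

Let us compare with the dilute limit. For a ground-state coupling $g$, Bogoliubov theory gives $\omega_\bq^2=\varepsilon_\bq^2+2gn_0\varepsilon_\bq$, with $\varepsilon_\bq=\varepsilon(\bq)$. It also gives $(u_\bq-v_\bq)^2=\varepsilon_\bq/\omega_\bq$, $u_\bq^2-v_\bq^2=1$ and $\Phi_\bq=-u_\bq v_\bq=-gn_0/2\omega_\bq$. The amplitudes with which $B_1$, $B_2$ and $B_3$ create a phonon are $\sqrt{N_0}$ times $u_\bq$, $-v_\bq$ and $u_\bq-v_\bq$. At $\nu=0$, (\ref{e:main}) becomes
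\begin{equation}
I_\infty=S(\bq,\omega)\;\frac{\left|D_1+\lambda-\omega(\omega+\varepsilon_\bq)/2\varepsilon_\bq\right|^2}{|D_1D_2|^2}\;.
\label{e:bog}
\end{equation}
At this order the line shape is the structure factor times an elementary function. Independent information about the pairing therefore appears only beyond the Bogoliubov approximation, where (\ref{e:main}) is needed.

Even in the dilute limit, $\lambda$ cannot be ignored. Since $D_1-D_2=\omega$, we have $z_3=(\lambda/\omega)(z_2-z_1)$. The cross-section keeps the form (\ref{e:tt}), but both $u_\bq$ and $v_\bq$ are reduced by $\lambda(u_\bq-v_\bq)/\omega_\bq$. Reading the pair amplitude from the cross term then returns
\begin{equation}
\Phi_\bq^{\rm apparent}=-\frac{gn_0}{2\omega_\bq}+\frac\lambda{\omega_\bq}-\frac{\lambda^2\varepsilon_\bq}{\omega_\bq^3}\;.
\label{e:fit}
\end{equation}
If the excited and ground-state atoms interact equally, $\lambda=gn_0$, this equals $+gn_0\varepsilon_\bq^2/2\omega_\bq^3$. It has the wrong sign at every momentum. The inversions (\ref{e:four}) and (\ref{e:count}) are free of this error.

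One conclusion of Ref.~\cite{TT} must also be revised. The operator $M$ commutes with $\hat N$, so the cross-section is unchanged when all coherences between different atom numbers are erased. The interfering processes lead to the same final state with the same total number of atoms. What they measure is the number-conserving average (\ref{e:phi}), which is non-zero in a number state as well, as is known from number-conserving Bogoliubov theory \cite{Gardiner,CD}. A pairing signal is thus evidence of pair correlations locked to the condensate, but it does not exclude a number state.

Our proof has limits. Like Ref.~\cite{TT}, it starts from the single-scattering formula and so omits the exchange of photons between atoms. It treats a uniform gas. In a harmonic trap one expects a local-density average of (\ref{e:main}), but we have not proved this. It assumes smooth potentials, and does not cover the zero-range limit, where $n_\bp$ has a power-law tail. We have also not evaluated the constant in (\ref{e:bound}). The neglected terms describe scattering by uncondensed atoms and further collisions of the excited atom. This suggests that in practice $v_R/\gamma$ should exceed the healing and thermal lengths and remain below the mean free path of the excited atom.

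To conclude, a large photon recoil turns resonant light into a probe of the order parameter field. For any uniform Bose fluid with the stated cluster and momentum-decay properties, the cross-section tends to (\ref{e:main}), at any interaction strength and with an essentially optimal error. Its dependence on the two detunings gives the normal and anomalous spectral functions, and hence the pairing density, without a model of the gas or of its interaction with the excited atom.

\end{document}
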